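\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\BRG}{\mathbb{P}^{xy}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hess}{\mathbf{Hess}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bridges with jumps and concentration of measure]{Bridges with jumps, approximate log-concavity and concentration of measure}
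\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convexity of the reciprocal characteristic is shown to control the bridges of Markov processes with bounded jumps. Jump diffusions on $\R^d$ and random walks on $\Z^d$ are considered. Their Feynman--Kac kernels are log-concave up to a factor which depends neither on the endpoints nor on the jump intensity. Their bridges satisfy non asymptotic concentration inequalities with Poissonian tails and with the variance profile of an Ornstein--Uhlenbeck bridge. These results come from a displacement convexity theorem for the paths of an arbitrary random walk with bounded steps, which is proved by combining a sequential coupling with online vector balancing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how much the bridge of a Markov process with jumps can fluctuate over the time interval $[0,1]$. For gradient diffusions an answer was given by Conforti \cite{C}. Their bridges depend on the drift only through a function $\scrU$, whose gradient is called the harmonic reciprocal characteristic. If $\scrU$ is uniformly convex, then every marginal of every bridge is as concentrated as that of an Ornstein--Uhlenbeck bridge. The proof rests on the log-concavity of Wiener measure and on the theorems of Brascamp and Lieb \cite{BL}. Conforti pointed out that these tools have no Poissonian version. For random walks he obtained instead asymptotic tail expansions, and an inequality for a one-dimensional family of pinned Poisson laws.

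The diffusion theory was later extended to couplings and logarithmic Sobolev inequalities \cite{CvR}. For jump processes, bridges have been characterized by duality formulae and by closed walks \cite{CDR,CL,CKR}. The Poissonian deviation inequalities of \cite{Wu,Hou} concern processes which are not pinned, and those of \cite{Jou} need a curvature bound on the generator, which is not explicit for a bridge. We know of no earlier result which turns a general convex $\scrU$ into concentration for a bridge with jumps.

This paper supplies the missing tool and draws the consequences. The law of a jump process is not log-concave. We show that on path space it behaves as if it were, up to a displacement of the size of \emph{one} jump, however many jumps the process makes (Theorem \ref{displacement}). Suppose that the jumps have size at most $\delta$, that the Brownian part has variance $\sigma^2$, and that $0\le\Hess(\scrU)\le\beta\,\id$. Then the Gaussian theory survives with a defect of order
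\[
\kappa=d\,\delta^2\,(\beta+\sigma^{-2}).
\]
Theorem \ref{logconcave} says that the kernels and the bridge marginals are log-concave up to such a defect. Theorem \ref{main} is the counterpart of Conforti's theorem. It has Poissonian tails, and it gives back the sharp Gaussian inequality when $\delta\to0$. Theorem \ref{lattice} treats random walks on $\Z^d$, where no Brownian part softens the pinning. No lattice structure, symmetry or regularity is asked of the jump measure in Section 2, and no sign condition is imposed on the mixed derivatives of $\scrU$.

\subsection*{Log-concavity and rounding}
Log-concavity of a measure amounts to convexity of the relative entropy along interpolations $(1-\tau)X^0+\tau X^1$. The interpolation of two jump paths makes fractions of jumps, so it has to be rounded. Two roundings have been used in discrete settings.

The first one resolves the disagreements between $X^0$ and $X^1$ at random, as in the work of Ollivier and Villani \cite{OV} and of Gozlan, Roberto, Samson and Tetali \cite{GRST14}. This gains entropy, and the gain plays the role of curvature. But after $n$ disagreements the path is at distance of order $\sqrt n$ from the interpolation, which is too far for the convexity of $\scrU$ to be useful. The second one uses floors and ceilings on $\Z^n$, as in the inequality of Klartag and Lehec \cite{KL}, see also \cite{GRST21,HKS}. It has a bounded error, but it is tied to the lattice and carries no curvature term.

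We obtain both properties at once. The entropy inequality holds for any unbiased rounding which proceeds in time order, without looking ahead (Lemma \ref{coupling}). Moreover the disagreements do not depend on how the earlier ones were rounded. Keeping the error small is therefore a problem of online vector balancing against an oblivious adversary. This is the online form of Banaszczyk's theorem \cite{Ban}, studied in \cite{ALS,LSS,KRR,AA}. We use the Gaussian fixed point idea of Liu, Sah and Sawhney \cite{LSS} and the device of three coupled walks of Aden-Ali \cite{AA}. The construction is given in full, because we must check that its choices remain random enough to gain entropy.

\subsubsection*{Organization of the paper}
Sections 2 and 3 state the results for jump diffusions and for random walks. Section 4 contains the proofs. Three auxiliary lemmas are proved in the Appendix.

\subsubsection*{General notation}
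The canonical process is $(X_t)_{0\le t\le1}$, and $\BRG$ is the bridge from $x$ to $y$, with expectation $\E^{xy}$. The set of jumps of a path is $N=\{(r,v):X_r-X_{r^-}=v\neq0\}$, and $|N|$ is their number. The Euclidean norm is $|\cdot|$, and $H(\cdot\,|\,\cdot)$ is the relative entropy. We write $H(\xi|\bR)$ for the relative entropy of the law of $\xi$. In the theorems $C$ is an absolute constant. The proofs give $C=4\cdot10^4$, which we have not tried to improve.

\section{Bridges of jump diffusions: concentration of measure and log-concavity}

\subsubsection*{Preliminaries}
Fix $\sigma,\delta>0$ and a measurable family $(\lambda_t)_{0\le t\le 1}$ of measures on $\{v\in\R^d:0<|v|\le\delta\}$, with bounded total mass. Given a smooth potential $U(t,z)$, consider the generator
\[
\frac{\sigma^2}{2}\Delta f(z)-\sigma^2\nabla U(t,z)\cdot\nabla f(z)+\int\big[f(z+v)-f(z)\big]\,e^{U(t,z)-U(t,z+v)}\lambda_t(dv).
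\]

\begin{mydef}
The \underline{harmonic characteristic} of this generator is $\nabla\scrU$, where
\[
\scrU(t,z)=\Big[\frac{\sigma^2}{2}\big(|\nabla U|^2-\Delta U\big)-\partial_tU\Big](t,z)+\int\big(e^{U(t,z)-U(t,z+v)}-1\big)\lambda_t(dv).
\]
\end{mydef}

Let $\bbP_0$ be the process with $U=0$, which has independent increments. When there is no explosion, Girsanov's theorem gives the density $\exp\big(U(0,X_0)-U(1,X_1)-\int_0^1\scrU(t,X_t)dt\big)$ with respect to $\bbP_0$. Hence
\begin{equation}\label{FK}
\frac{d\BRG}{d\bbP_0^{xy}}\propto\exp\Big(-\int_0^1\scrU(t,X_t)\,dt\Big).
\end{equation}
We take \eqref{FK} as the definition of $\BRG$, so that only $\scrU$ matters from now on. The \emph{Feynman--Kac kernel} $k(x,y)$ is the transition density of $\bbP_0$, multiplied by the expectation of the right hand side of \eqref{FK} under $\bbP_0^{xy}$.

\begin{assumption}\label{as}
The function $\scrU$ is continuous on $[0,1]\times\R^d$ and of class $C^2$ in space. For some $\alpha\ge0$ and $\beta<\infty$,
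\[
\alpha^2\,\id\le\Hess(\scrU)(t,z)\le\beta\,\id\qquad\text{for all }t,z.
\]
\end{assumption}

\subsubsection*{Measuring the fluctuations}
The marginal at time $t$ of the Ornstein--Uhlenbeck bridge with parameter $\omega$ has covariance $\gamma_\omega(t)^{-1}\id$, where
\[
\gamma_\omega(t)=\frac{\omega\sinh\omega}{\sinh(\omega t)\sinh(\omega(1-t))},\qquad\gamma_0(t)=\frac1{t(1-t)}.
\]
A bridge between distant points has to jump more often, and this increases its variance. Our bounds therefore involve its mean jump intensity $m_r(dv)$, defined by
\[
\E^{xy}\sum_{(r,v)\in N}g(r,v)=\int_0^1\!\!\int g(r,v)\,m_r(dv)\,dr\qquad\text{for all }g\ge0.
\]
Poissonian tails are expressed by Bennett's function $h(u)=(1+u)\log(1+u)-u$. Recall that $\kappa=d\delta^2(\beta+\sigma^{-2})$.

\begin{theorem}\label{main}
Let Assumption \ref{as} hold. Let $x,y\in\R^d$ and $\eps\in(0,1)$, and put $K=C\kappa/\eps$.
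\begin{enumerate}[(i)]
\item Let $f$ be $1$-Lipschitz for a seminorm $\|\cdot\|\le|\cdot|$, and let $\rho\ge\sigma^2+\int\|v\|^2m_r(dv)$ for almost every $r$. Then for all $t\in(0,1)$ and $R>0$,
\[
\BRG\Big(f(X_t)\ge\E^{xy}f(X_t)+R\Big)\le\exp\Big(K-\frac{w}{\delta^2}\,h\Big(\frac{\delta R}{w}\Big)\Big),
\]
where
\[
w=\frac{\rho}{(1-\eps)\,\gamma_{\alpha\sqrt\rho}(t)}+\delta^2K.
\]
\item Let $F$ be a function of the jumps with $|F(N\cup\{(r,v)\})-F(N)|\le c(r,v)\le1$. Then for all $R>0$,
\[
\BRG\big(F\ge\E^{xy}F+R\big)\le\exp\big(K-w\,h(R/w)\big),\qquad w=\frac1{1-\eps}\int_0^1\!\!\int c^2\,dm_r\,dr+K.
\]
\end{enumerate}
\end{theorem}

The next statement corresponds to the preservation of log-concavity by Schr\"odinger semigroups \cite[Th.~6.1]{BL}. Neither $\lambda$ nor $m$ appears in the constants.

\begin{theorem}\label{logconcave}
Under Assumption \ref{as}, for all $x,y,x',y'\in\R^d$,
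\begin{equation}\label{kernel}
k(x,y)\,k(x',y')\le e^{C\kappa}\,k\Big(\frac{x+x'}2,\frac{y+y'}2\Big)^2.
\end{equation}
For $t\in(0,1)$ the density $\mu_t$ of $X_t$ under $\BRG$ satisfies, for all $z,z'\in\R^d$,
\[
\mu_t(z)\,\mu_t(z')\le\exp\Big(Cd\delta^2\Big[\beta+\frac1{\sigma^2t(1-t)}\Big]\Big)\,\mu_t\Big(\frac{z+z'}2\Big)^2.
\]
\end{theorem}

The proofs use two tools. For the Brownian part it is the displacement convexity of Gaussian entropy, recalled in the Appendix. For the jumps it is the following entropic form of a Pr\'ekopa--Leindler inequality for paths, together with a lower bound on its deficit (Lemma \ref{coupling}).

\begin{theorem}\label{displacement}
Let $\bR$ be a product of probability measures on standard Borel spaces $E_1,\dots,E_n$. Let $a_i:E_i\to\R^d$ be measurable maps whose ranges have diameter at most $A$, and put $S_j(\xi)=\sum_{i\le j}a_i(\xi_i)$. Let $\tau=2^{-k}$ with $k\ge1$, and let $\bbQ_0,\bbQ_1$ have finite entropy with respect to $\bR$. Then there are random elements $\xi^0\sim\bbQ_0$, $\xi^1\sim\bbQ_1$ and $\xi^\tau$, with $\xi_i^\tau\in\{\xi_i^0,\xi_i^1\}$ for all $i$, such that:
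\begin{enumerate}[(i)]
\item $H(\xi^\tau|\bR)\le(1-\tau)H(\bbQ_0|\bR)+\tau H(\bbQ_1|\bR)$;
\item for every $j$, conditionally on $(\xi^0,\xi^1)$, the vector
\[
S_j(\xi^\tau)-(1-\tau)S_j(\xi^0)-\tau S_j(\xi^1)
\]
is dominated in convex order by $\mathcal N(0,(24A)^2\,\id)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $\lambda=0$ and $\sigma=1$, and let first $\delta$ and then $\eps$ tend to $0$. Theorem \ref{main}(i) becomes the bound $\exp(-\frac12\gamma_\alpha(t)R^2)$ of \cite[Th.~2.1]{C}, for $\scrU$ with bounded Hessian.\footnote{In our normalization the drift $-\alpha z$ has $\Hess(\scrU)=\alpha^2\id$.} In general $\rho/\gamma_{\alpha\sqrt\rho}(t)$ is the exact variance of a coordinate of the Gaussian bridge with diffusivity $\rho$ and $\scrU=\alpha^2|z|^2/2$. For $f(z)=u\cdot z$ with $|u|=1$ one takes $\|z\|=|u\cdot z|$, so that only the diffusivity in direction $u$ counts.
\end{remark}

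\begin{remark}\label{intensity}
The intensity $m$ is itself constrained by log-concavity. We shall see that $m_r=g_r\lambda_r$, where
\[
g_r(v)\,g_r(-v)\le e^{C\kappa}.
\]
If $\scrU(t,\cdot)$ is even, $\lambda_t$ is symmetric and $x=y=0$, then $g_r$ is even. Hence $m_r\le e^{C\kappa/2}\lambda_r$ in this case.
\end{remark}

\begin{remark}[Sharpness]
The order $d\delta^2/\sigma^2$ in \eqref{kernel} cannot be lowered when $\delta\ge4\sigma$. Take $\scrU=0$ and jumps $\delta e_1,\dots,\delta e_d$ at rate one, where $(e_j)$ is the canonical basis. For $x=x'=y=0$ and $y'=(\delta,\dots,\delta)$, the quotient $k(0,0)k(0,y')/k(0,y'/2)^2$ is at least $\exp\big(d(\delta^2/4\sigma^2-2)\big)$. So some dependence on the dimension is unavoidable, in contrast with the Gaussian case. We do not claim that the dependence on $\beta$ is optimal.

The leading term $-R\log R$ in Theorem \ref{main}(ii) is attained by $F=|N|$ when $d=1$, $\scrU=0$, $x=y$ and the jumps are $\pm\delta$ at rate one. Indeed $n$ jumps of each sign then have probability at least a constant times $(n!)^{-2}$.
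\end{remark}

\section{Continuous time random walks}

\subsubsection*{Preliminaries}
We now take $\sigma=0$ and the state space $\Z^d$. Let $\bbP_0$ jump by $v\in\{\pm e_1,\dots,\pm e_d\}$ at a bounded rate $\lambda_t(v)$, and consider the walk with rates $e^{U(t,z)-U(t,z+v)}\lambda_t(v)$. The product of its rates along any closed walk is the same as for $\bbP_0$. Its bridges are again given by \eqref{FK}, where $\scrU$ is its total jump rate minus $\partial_tU$, up to a function of $t$. This class is complementary to the one in \cite[Sec.~3]{C}, where the total jump rate is constant and the closed walk characteristics vary. The kernel $k$ and the intensity $m$ are defined as before, with transition probabilities in place of densities.

\begin{theorem}\label{lattice}
Let $\scrU$ be the restriction to $[0,1]\times\Z^d$ of a function satisfying Assumption \ref{as}, and let $k(x,y)>0$.
\begin{enumerate}[(i)]
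\item Let $|f(z+e_j)-f(z)|\le c_j$ for all $z$ and $j$, where $\sum_jc_j^2\le1$. Let $\rho>0$ be such that $\rho\ge\sum_jc_j^2\,[m_r(e_j)+m_r(-e_j)]$ for almost every $r$. Then for all $t,\eps\in(0,1)$ and $R>0$,
\[
\BRG\Big(f(X_t)\ge\E^{xy}f(X_t)+R\Big)\le\exp\big(K-w\,h(R/w)\big),
\]
where
\[
K=\frac{C\beta d}{\eps},\qquad w=\frac{2\rho}{(1-\eps)\,\gamma_{\alpha\sqrt\rho}(t)}+K.
\]
\item If $x+x'$ and $y+y'$ belong to $2\Z^d$, then
\[
k(x,y)\,k(x',y')\le e^{\beta d/4}\,k\Big(\frac{x+x'}2,\frac{y+y'}2\Big)^2.
\]
\item For every $j$ and almost every $r$,
\[
\big[m_r(e_j)+m_r(-e_j)\big]^2\le\Big(\frac{d}{dr}\E^{xy}[e_j\cdot X_r]\Big)^2+4e^{\beta d/4}\lambda_r(e_j)\lambda_r(-e_j).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) covers $u\cdot X_t$ for unit vectors $u$, and the graph distance to any set divided by $\sqrt d$. Part (iii) bounds $\rho$ in terms of the mean velocity of the bridge and of the characteristics of the closed walks of length two.
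\end{remark}

\begin{remark}
For one fixed bridge and $R\to\infty$, part (i) does not reach the rate $-2R\log R$ found in \cite{C} for walks of constant speed. Its point is that it holds for every $R$, with the same constants for all rates and endpoints. Exactly pinned pure jump processes with other jump sets are not covered.
\end{remark}

The new difficulty is that the rounded path must end exactly at the right point. We achieve this by undoing the last rounding decision whenever the two paths get closer.

\section{Proof of the main results}

\subsection*{Proof of Theorem \ref{displacement}}

\subsubsection*{Preliminaries}
A \emph{selector} is a randomized rule with an internal state. At step $i$ it reads a pair $(u^0,u^1)\in E_i^2$. Then, using fresh randomness, it outputs $\chi_i\in\{0,1\}$ and updates its state. Let $p_i(u^0,u^1)$ be the probability that $\chi_i=1$, given all that happened before step $i$, if the $i$-th pair is $(u^0,u^1)$. For a fixed input this is a random variable, through the internal state. The expectations in the next definition are taken for a fixed input.

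\begin{mydef}
A selector has \underline{rate} $\tau$ if $\E\,p_i(u^0,u^1)=\tau$ for every $i$ and every input. Fix $\theta\in(0,1)$ and the first $i-1$ pairs. A point $u\in E_i$ is \underline{$0$-free} if $\E\,p_i(u,u')^2\le\theta\tau$ for all $u'$. It is \underline{$1$-free} if $\E\,p_i(u',u)^2\le\theta\tau$ for all $u'$.
\end{mydef}

We put
\[
\Lambda(z)=z\log z,\qquad\psi_\theta(c)=\frac{e^c-1-c}{1-\theta e^c}\quad\text{for }0\le c<\log(1/\theta).
\]

Let $\bR=\bigotimes_i\bR_i$, and let $\bbQ_0,\bbQ_1$ have finite entropy. We couple them sequentially, following Marton \cite{Mar}. Given the first $i-1$ pairs, let $g_0$ be the $\bR_i$-density of the $i$-th coordinate under $\bbQ_0(\cdot\,|\xi^0_{<i})$, and define $g_1$ likewise. With probability $\int g_0\wedge g_1\,d\bR_i$, draw $\xi_i^0=\xi_i^1$ with density proportional to $g_0\wedge g_1$. Otherwise draw $\xi_i^0$ and $\xi_i^1$ independently, with densities proportional to $(g_0-g_1)_+$ and $(g_1-g_0)_+$. Then $\xi^0\sim\bbQ_0$ and $\xi^1\sim\bbQ_1$.

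We feed these pairs to a selector of rate $\tau$ whose randomness is independent of the coupling, and set $\xi_i^\tau=\xi_i^{\chi_i}$. In particular
\begin{equation}\label{unbiased}
\E[\chi_i\,|\,\xi^0,\xi^1]=\tau.
\end{equation}
Define the deficit $\Gamma$ by
\begin{equation}\label{deficit}
H(\xi^\tau|\bR)=(1-\tau)H(\bbQ_0|\bR)+\tau H(\bbQ_1|\bR)-\tau\Gamma.
\end{equation}

\begin{lemma}\label{coupling}
We have $\Gamma\ge0$. Moreover, for all measurable $c_i:E_i\to[0,\log(1/\theta))$,
\[
\Gamma\ge\E\sum_{i:\,\xi_i^0\ne\xi_i^1}\Big[c_i(\xi_i^0)\mathbf 1_{\{\xi_i^0\text{ is $0$-free}\}}+c_i(\xi_i^1)\mathbf 1_{\{\xi_i^1\text{ is $1$-free}\}}\Big]-\E\sum_i\psi_\theta\big(c_i(\xi_i^0)\big).
\]
\end{lemma}

\begin{proof}
Condition on all that happened before step $i$, including the history of the selector. If $g_1(u)>g_0(u)$, let $\bar p(u)$ be the average of $p_i(u',u)$ over $u'$ with density proportional to $(g_0-g_1)_+$. If $g_1(u)<g_0(u)$, let $\bar p(u)$ be the average of $p_i(u,u')$ over $u'$ with density proportional to $(g_1-g_0)_+$. Elsewhere put $\bar p(u)=\tau$. The conditional density of $\xi_i^\tau$ is
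\[
g_0\wedge g_1+\bar p\,(g_1-g_0)_++(1-\bar p)(g_0-g_1)_+=g_0+\bar p\,(g_1-g_0).
\]
The conditioning determines $\xi^\tau_{<i}$. So the chain rule and the convexity of entropy give
\[
H(\xi^\tau|\bR)\le\sum_i\E\int\Lambda\big(g_0+\bar p\,(g_1-g_0)\big)\,d\bR_i.
\]
The chain rule also gives $H(\bbQ_j|\bR)=\sum_i\E\int\Lambda(g_j)\,d\bR_i$ for $j=0,1$.

Now fix the first $i-1$ pairs and the point $u$. Then $g_0(u)$ and $g_1(u)$ are constants, and $\E\bar p(u)=\tau$. By Jensen's inequality $\E\bar p(u)^2\le\theta\tau$ in two cases: if $g_1(u)>g_0(u)$ and $u$ is $1$-free, and if $g_1(u)<g_0(u)$ and $u$ is $0$-free. By Lemma \ref{scalar} the quantity
\[
\frac1\tau\Big[(1-\tau)\Lambda(g_0)+\tau\Lambda(g_1)-\E\Lambda\big(g_0+\bar p\,(g_1-g_0)\big)\Big]
\]
is always nonnegative, and in these two cases it is at least $c_i|g_1-g_0|-g_0\,\psi_\theta(c_i)$. Integrate over $u$ and over the first $i-1$ pairs, and sum over $i$. This gives the claim, because $(g_1-g_0)_+$ and $(g_0-g_1)_+$ are the densities of $\xi_i^1$ and $\xi_i^0$ on the event $\{\xi_i^0\ne\xi_i^1\}$.
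\end{proof}

\subsubsection*{A balancing selector}
The next selector looks at a pair only through one vector.

\begin{lemma}\label{balance}
Let $\tau=2^{-k}$ with $k\ge1$, and let $A>0$. There is a selector which reads vectors $b_1,b_2,\dots\in\R^d$ of norm at most $A$, and has the following properties for every fixed input:
\[
\E p_i=\tau,\qquad\E p_i^2\le2\tau^2,
\]
and each sum $\sum_{i\le j}(\chi_i-\tau)b_i$ is dominated in convex order by $\mathcal N(0,(24A)^2\id)$.
\end{lemma}

\begin{proof}
We first build a \emph{sieve} of scale $L\ge A$, which attaches a sign to each vector. Let $\varrho$ be the density of $\mathcal N(0,L^2\id)$. The state is a triple $(w_1,w_2,w_3)$. Initially
\[
w_j=L\big(\cos(2\pi j/3)\,G+\sin(2\pi j/3)\,G'\big),
\]
with $G,G'$ independent standard Gaussian vectors. So each $w_j$ has density $\varrho$, and $w_1+w_2+w_3=0$. On input $b$ put
\[
q_j^\pm=\frac13\min\Big(1,\frac{\varrho(w_j\pm b)}{\varrho(w_j)}\Big).
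\]
We have $q_j^++q_j^-\ge\frac13$. This is clear if one of the two quotients is at least $1$. Otherwise it holds because their sum is at least $2e^{-|b|^2/2L^2}>1$.

By Lemma \ref{three} we can draw $\zeta_1,\zeta_2,\zeta_3\in\{-1,0,1\}$ so that $\zeta_j=\pm1$ with probability $q_j^\pm$, and so that $\zeta=\zeta_1+\zeta_2+\zeta_3$ is always $\pm1$. The sieve outputs the sign $\zeta$ and replaces $w_j$ by $w_j+\zeta_jb$. Taken alone, each $w_j$ makes a Metropolis step for $\varrho$. So for a fixed input it has density $\varrho$ at all times. The signed sum of the vectors read so far is $w_1+w_2+w_3$.

The bias of the next sign, given the past, is $B=\sum_j(q_j^+-q_j^-)$. Each term is odd in $w_j$. It is at most $\frac23|w_j\cdot b|/L^2$ in absolute value, because $z\mapsto\min(1,e^z)$ is $1$-Lipschitz. Hence
\begin{equation}\label{bias}
\E B=0,\qquad\E B^2\le4A^2/L^2.
\end{equation}

Now take $k$ sieves with independent randomness, where sieve $l$ has scale $4lA$. A vector is given first to sieve $k$. If sieve $l$ gives it the sign $+1$ it is passed on to sieve $l-1$, and otherwise it is discarded. We put $\chi_i=1$ if $b_i$ receives the sign $+1$ from all the sieves. Thus $p_i=\tau\prod_l(1+B_l)$, where $B_l$ is the bias that sieve $l$ would have on input $b_i$.

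Condition on the histories of the sieves $k,\dots,l+1$ before step $i$. This fixes $B_k,\dots,B_{l+1}$ and the input of sieve $l$, so \eqref{bias} applies to $B_l$. Doing so for $l=1,\dots,k$ in turn, we get
\[
\E p_i=\tau,\qquad\E p_i^2\le\tau^2\prod_{l\ge1}\Big(1+\frac1{4l^2}\Big)\le2\tau^2.
\]

Finally, let $\Sigma_l$ be the signed sum of sieve $l$ after $j$ steps. The sum of the vectors it has accepted is half the sum of those it has read, plus $\Sigma_l/2$. Therefore
\[
\sum_{i\le j}(\chi_i-\tau)b_i=\sum_{l=1}^k2^{-l}\Sigma_l.
\]
The right hand side is a linear combination of standard Gaussian vectors, which are not independent. The coefficients are positive and their sum is at most $\sum_l2^{-l}\cdot12\,lA\le24A$. Jensen's inequality gives the convex domination.
\end{proof}

Theorem \ref{displacement} follows from Lemma \ref{coupling}, applied to this selector with $b_i=a_i(\xi_i^1)-a_i(\xi_i^0)$. Note that if $\theta\ge2\tau$, then every point is both $0$-free and $1$-free.

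\subsection*{Proof of Theorems \ref{main} and \ref{logconcave}}

\subsubsection*{Preliminaries}
Let $\bR$ now be the law of a pair $(N,B)$, where $N$ is a Poisson process with intensity $\lambda_r(dv)dr$ and $B$ is an independent standard Brownian bridge. Put $J_t=\sum_{(r,v)\in N,\,r\le t}v$. For a c\`adl\`ag path $\eta$ and $y\in\R^d$ define
\begin{align*}
X_t&=\eta_t+J_t+\sigma B_t+t\,(y-\eta_1-J_1),\\
W&=\frac{|y-\eta_1-J_1|^2}{2\sigma^2}+\int_0^1\scrU(t,X_t)\,dt,\qquad Z(\eta,y)=\E_\bR\,e^{-W}.
\end{align*}
If $\eta\equiv x$, then $X$ has law $\BRG$ under $Z^{-1}e^{-W}\bR$, and $k(x,y)=(2\pi\sigma^2)^{-d/2}Z(x,y)$. The energy $W$ makes sense for every c\`adl\`ag path $J$, and it is jointly convex in $(\eta,y,J,B)$.

Take nested partitions of $[0,1]$ into finitely many intervals, called cells, with mesh tending to $0$. Let $\Omega_n$ be the event that no cell of the $n$-th partition contains two jumps. These events increase to an event of probability one. Under $\bR^n=\bR(\cdot\,|\Omega_n)$ the cells are still independent. We let $\xi_i$ be the configuration in cell $i$, and $a_i(\xi_i)$ be its jump, or $0$ if it is empty. So we can take $A=2\delta$.

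Call a law \emph{tame} if its density with respect to $\bR^n$ is at most $\exp(M(1+|N|+\sup|B|))$ for some $M$. A tame law has finite entropy, and under it $|N|$ and $\sup|B|$ have all moments. By Assumption \ref{as}, $\scrU$ grows at most quadratically and is bounded below by $-M(1+|z|)$ for some $M$. So $W$ is integrable under tame laws, and the law proportional to $e^{-W}\bR^n$ is tame. We put $Z_n=\E_{\bR^n}e^{-W}$, which tends to $Z$.

Consider two data $(\eta^0,y^0)$ and $(\eta^1,y^1)$, and let $(\eta^\tau,y^\tau)$ be their convex combination with weights $1-\tau$ and $\tau$. For $j\in\{0,1,\tau\}$ let $W_j$ be the corresponding energy, and put
\[
\cF_j(\bbQ)=H(\bbQ|\bR^n)+\E_\bbQ W_j.
\]
This equals $-\log Z_n(\eta^j,y^j)$ plus the entropy of $\bbQ$ relative to the law proportional to $e^{-W_j}\bR^n$.

For two configurations with paths $X^0$ and $X^1$, write $D=X^1-X^0$. Let $D^c=D-(\eta^1+J^1)+(\eta^0+J^0)$, which is a continuous path, and put
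\[
\cQ=\frac1{2\sigma^2}\int_0^1|\dot D^c_r|^2dr+\frac{\alpha^2}2\int_0^1|D_r|^2dr.
\]
We set $\cQ=+\infty$ if $D^c$ is not absolutely continuous.

\begin{lemma}\label{interpolation}
Let $\tau=2^{-k}$ with $k\ge1$, and let $\bbQ_0,\bbQ_1$ be tame. There are a coupling of them, a law $\bbQ_\tau$ and a number $\Gamma\ge0$ such that
\begin{equation}\label{key}
\cF_\tau(\bbQ_\tau)\le(1-\tau)\cF_0(\bbQ_0)+\tau\cF_1(\bbQ_1)-\tau\Gamma-\tau(1-\tau)\E\cQ+5000\,\kappa.
\end{equation}
If $2\tau\le\theta<1$ and $0\le c(r,v)<\log(1/\theta)$, then
\begin{equation}\label{gain}
\Gamma\ge\E\sum_{N^0\triangle N^1}c-\E\sum_{N^0}\psi_\theta(c).
\end{equation}
\end{lemma}

\begin{proof}
Apply the construction of Theorem \ref{displacement} to the laws of the jumps. This gives $N^0,N^1,N^\tau$ and the deficit $\Gamma$ of \eqref{deficit}. Inequality \eqref{gain} is Lemma \ref{coupling}, with cost $0$ for an empty cell.

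Given $(N^0,N^1)$, and independently of the selector, couple $B^0\sim\bbQ_0(\cdot\,|N^0)$ and $B^1\sim\bbQ_1(\cdot\,|N^1)$ by Lemma \ref{gauss}. Let $\bbQ_\tau$ be the law of $(N^\tau,B^\tau)$, where $B^\tau=(1-\tau)B^0+\tau B^1$. By convexity, the mean relative entropy of $B^\tau$ given $N^\tau$ is at most that given $(N^0,N^1,N^\tau)$. So the chain rule yields
\begin{equation}\label{entropypart}
H(\bbQ_\tau|\bR^n)\le(1-\tau)H(\bbQ_0|\bR^n)+\tau H(\bbQ_1|\bR^n)-\tau\Gamma-\frac{\tau(1-\tau)}2\,\E\!\int_0^1\!\Big|\frac d{dr}(B^1-B^0)\Big|^2dr.
\end{equation}

Let $\bar J=(1-\tau)J^0+\tau J^1$. Since $\Hess(\scrU)\ge\alpha^2\id$,
\begin{multline}\label{convexpart}
W_\tau(\bar J,B^\tau)\le(1-\tau)W_0(J^0,B^0)+\tau W_1(J^1,B^1)\\
-\tau(1-\tau)\Big[\frac{|D^c_1|^2}{2\sigma^2}+\frac{\alpha^2}2\int_0^1|D_r|^2dr\Big].
\end{multline}
We have $D^c_r=\sigma(B^1_r-B^0_r)+rD^c_1$, and the derivatives of these two terms are orthogonal in $L^2$. So the last terms of \eqref{entropypart} and \eqref{convexpart} add up, in expectation, to $-\tau(1-\tau)\E\cQ$.

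It remains to replace $\bar J$ by $J^\tau$. Put $e=J^\tau-\bar J$. By \eqref{unbiased}, $e_r$ has mean zero given $(N^0,N^1,B^0,B^1)$. At the endpoints of the cells $\E|e_r|^2\le48^2d\delta^2$, by Theorem \ref{displacement}(ii). Within a cell $e$ moves by at most $2\delta$. Hence $\E|e_r|^2\le50^2d\delta^2$ for all $r$. The replacement changes $X_r$ by $e_r-re_1$. In Taylor's formula the first order terms have mean zero, so
\[
\E W_\tau(J^\tau,B^\tau)-\E W_\tau(\bar J,B^\tau)\le\frac{\E|e_1|^2}{2\sigma^2}+\frac\beta2\int_0^1\E|e_r-re_1|^2dr\le5000\,\kappa.
\]
Adding the three estimates proves \eqref{key}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{logconcave} and Remark \ref{intensity}}
Use \eqref{key} with $\tau=\frac12$ and $\bbQ_j\propto e^{-W_j}\bR^n$ for $j=0,1$. Letting $n\to\infty$ we get
\begin{equation}\label{Zconcave}
Z(\eta^0,y^0)\,Z(\eta^1,y^1)\le e^{10^4\kappa}\,Z\Big(\frac{\eta^0+\eta^1}2,\frac{y^0+y^1}2\Big)^2.
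\end{equation}
Constant paths give \eqref{kernel}. Rescaling time, the same holds for the kernel of an interval of length $T$, with $d\delta^2(\beta T+1/(\sigma^2T))$ in place of $\kappa$. The density $\mu_t(z)$ is proportional to the product of the kernel of $[0,t]$ at $(x,z)$ and the kernel of $[t,1]$ at $(z,y)$. This proves the second assertion.

By Mecke's formula \cite[Th.~4.1]{LP},
\begin{equation}\label{mecke}
m_r(dv)=g_r(v)\lambda_r(dv),\qquad g_r(v)=\frac{Z(x+v\mathbf 1_{[r,1]},y)}{Z(x,y)}.
\end{equation}
So Remark \ref{intensity} is \eqref{Zconcave} for the paths $x\pm v\mathbf 1_{[r,1]}$. \qed

\subsubsection*{From interpolation to Laplace transforms}
From now on $\eta^0=\eta^1\equiv x$ and $y^0=y^1=y$.

\begin{lemma}\label{laplace}
Let $\theta\in(0,1)$, $a\geq0$ and $0\le c\le\sup c<\log(1/\theta)$. Let $G$ be a functional with $|G|\le M(1+|N|+\sup|B|)$ for some $M$. Assume that for any two configurations
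\[
G(N^1,B^1)-G(N^0,B^0)\le a+\sum_{N^0\triangle N^1}c+(1-\theta)\cQ.
\]
Then
\[
\log\E^{xy}e^{G-\E^{xy}G}\le a+\frac{2\cdot10^4\kappa}\theta+\int_0^1\!\!\int\psi_\theta(c)\,dm_r\,dr.
\]
\end{lemma}

\begin{proof}
Choose $\tau=2^{-k}$ with $\theta/4<\tau\le\theta/2$. Let $\bbQ_0\propto e^{-W}\bR^n$ and $\bbQ_1\propto e^G\bbQ_0$. Since $\bbQ_0$ minimizes $\cF$, dividing \eqref{key} by $\tau$ gives
\[
\Gamma+(1-\theta)\E\cQ\le H(\bbQ_1|\bbQ_0)+2\cdot10^4\kappa/\theta.
\]
Together with \eqref{gain} and the hypothesis, this yields
\[
\E_{\bbQ_1}G-H(\bbQ_1|\bbQ_0)\le\E_{\bbQ_0}G+a+\frac{2\cdot10^4\kappa}\theta+\E_{\bbQ_0}\sum_N\psi_\theta(c).
\]
The left hand side equals $\log\E_{\bbQ_0}e^G$. As $\bbQ_0$ is the bridge conditioned on $\Omega_n$, dominated convergence concludes.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}
(i) Put $\omega=\alpha\sqrt\rho$ and
\[
\varphi(r)=\frac{\cosh(\omega r)\sinh(\omega(1-t))}{\sinh\omega}\quad(r\le t),\qquad
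\varphi(r)=-\frac{\cosh(\omega(1-r))\sinh(\omega t)}{\sinh\omega}\quad(r>t).
\]
Then $|\varphi|\le1$ and $\varphi(t)-\varphi(t^+)=1$. Away from $t$ we have $\varphi''=\omega^2\varphi$. The derivative $\varphi'$ vanishes at $0$ and $1$, and tends to $\omega^2/\gamma_\omega(t)$ on both sides of $t$. An integration by parts gives
\begin{equation}\label{energy}
\int_0^1\big(\rho\,\varphi^2+\alpha^{-2}\varphi'^2\big)dr=\frac\rho{\gamma_\omega(t)}.
\end{equation}
If $\alpha=0$, the function $\varphi$ takes the values $1-t$ and $-t$, and all terms containing $\varphi'$ are omitted.

Consider two configurations with $\cQ<\infty$. Since $D_0=D_1=0$, we have $D_t=\int\varphi\,dD+\int\varphi'D\,dr$. Therefore
\[
f(X_t^1)-f(X_t^0)\le\sum_{(r,v)\in N^0\triangle N^1}|\varphi(r)|\,\|v\|+\int_0^1|\varphi|\,|\dot D^c|\,dr+\int_0^1|\varphi'|\,|D|\,dr.
\]
Fix $s>0$ and put
\[
\theta=\eps e^{-s\delta},\qquad\Psi=\frac{e^{s\delta}-1-s\delta}{\delta^2}.
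\]
By Young's inequality, $G=sf(X_t)$ satisfies the hypothesis of Lemma \ref{laplace} with
\[
c(r,v)=s|\varphi(r)|\,\|v\|\le s\delta,\qquad a=\frac{s^2}{2(1-\theta)}\int_0^1\big(\sigma^2\varphi^2+\alpha^{-2}\varphi'^2\big)dr.
\]
The function $(e^z-1-z)/z^2$ is increasing, so
\[
\psi_\theta(c)\le\frac{\varphi^2\|v\|^2\,\Psi}{1-\eps},\qquad\frac{s^2}{2(1-\theta)}\le\frac\Psi{1-\eps}.
\]
Also $e^z\ge2z$ gives $e^{s\delta}\le2(1+\delta^2\Psi)$, and hence $2\cdot10^4\kappa/\theta\le K(1+\delta^2\Psi)$. With \eqref{energy} we obtain
\[
\log\E^{xy}\exp\big(s[f(X_t)-\E^{xy}f(X_t)]\big)\le K+w\,\Psi.
\]
Markov's inequality with $s=\delta^{-1}\log(1+\delta R/w)$ gives the result.

(ii) Apply Lemma \ref{laplace} to $G=sF$, with the cost $sc$, with $a=0$ and with $\theta=\eps e^{-s}$. The same estimates, with $1$ in place of $\delta$, bound the logarithm of the centered Laplace transform by $K+w(e^s-1-s)$. We conclude as before. \qed

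\subsection*{Proof of Theorem \ref{lattice}}

\subsubsection*{Preliminaries}
Now $\bR$ is the law of $N$ alone, and
\[
X=\eta+J,\qquad W=\int_0^1\scrU(t,X_t)\,dt,\qquad Z(\eta,y)=\E_\bR\big[e^{-W}\mathbf 1_{\{X_1=y\}}\big].
\]
Thus $k(x,y)=Z(x,y)$, and \eqref{mecke} still holds. The independent coordinates $\xi_i$ are indexed by the pairs made of a cell and a direction $\pm e_j$, listed cell by cell in time order. The event $\Omega_n$ is that each coordinate holds at most one jump. The description of $\cF_j$ as a relative entropy remains valid for laws carried by $\{X_1=y^j\}$.

When the pairs $(\xi_i^0,\xi_i^1)$ are read in order, the $j$-th component $Y^j$ of $S(\xi^1)-S(\xi^0)$ moves by steps $0$ or $\pm1$. Each step concerns a single axis $j$, and we treat the axes independently. At a step equal to $0$, the output $\chi_i$ is an independent Bernoulli variable of mean $\tau$. As before $e=J^\tau-\bar J$. Within a cell each component of $e$ moves by at most $2$.

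\subsubsection*{Proof of (ii) and (iii)}
Take $\tau=\frac12$, and two data with $Z>0$ such that $y^1-\eta^1_1$ and $y^0-\eta^0_1$ differ by an element of $2\Z^d$. For each axis choose a parity uniformly at random. When $Y^j$ crosses the edge $\{l,l+1\}$, in either direction, put $\chi_i=1$ if and only if $l$ has the chosen parity. This selector has rate $\frac12$.

The sum of the selected steps differs from $Y^j/2$ by at most $\frac12$, and equals $Y^j/2$ when $Y^j$ is even. Let $\bbQ_0,\bbQ_1$ be the minimizers of $\cF_0,\cF_1$ under their constraints. The final value of each $Y^j$ is then even, so $e_1=0$ and $\bbQ_{1/2}$ satisfies its own constraint.

Outside the cells containing a jump we have $|e_r|^2\le d/4$, and $|e_r|^2\le9d$ everywhere. The expected total length of the cells containing a jump tends to $0$ as $n\to\infty$. As in Lemma \ref{interpolation}, the inequality $\Gamma\ge0$, convexity and Taylor's formula give
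\[
\cF_{1/2}(\bbQ_{1/2})\le\tfrac12\cF_0(\bbQ_0)+\tfrac12\cF_1(\bbQ_1)+\beta d/8+o(1).
\]
So \eqref{Zconcave} holds for such data with the factor $e^{\beta d/4}$. It is trivial if one of the factors on its left hand side vanishes. Constant paths give (ii). The paths $x\pm e_j\mathbf 1_{[r,1]}$ give
\[
m_r(e_j)\,m_r(-e_j)\le e^{\beta d/4}\lambda_r(e_j)\lambda_r(-e_j).
\]
Since $m_r(e_j)-m_r(-e_j)$ is the derivative of $\E^{xy}[e_j\cdot X_r]$, part (iii) follows. \qed

\subsubsection*{Proof of (i)}
Fix $s>0$, put $\theta=\eps e^{-s}$, and choose $\tau=2^{-k}$ with $\theta/4<\tau\le\theta/2$. Let $t$ be a point of all the partitions. Let $\bbQ_0=\BRG(\cdot\,|\Omega_n)$ and $\bbQ_1\propto e^{sf(X_t)}\bbQ_0$.

For each axis take a copy of the selector of Lemma \ref{balance} in dimension one, with $A=1$, running on the input $1,1,1,\dots$. Call its outputs $\chi_1',\chi_2',\dots$. We store its initial state and the history of its first $|Y^j|$ steps, and update them as follows.
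\begin{itemize}
\item[] \underline{Outward step.} If $|Y^j|$ increases, run the copy one step further, with fresh randomness, and let $\chi_i$ be its new output.
\item[] \underline{Inward step.} If $|Y^j|$ decreases, let $\chi_i$ be the last stored output, and erase the last stored step.
\end{itemize}
By induction, for a fixed input the stored history always has the law of the first $|Y^j|$ steps of the copy. So the new selector has rate $\tau$. At outward steps and at steps equal to $0$ it satisfies $\E p_i^2\le2\tau^2\le\theta\tau$.

An outward step is caused by a jump present in exactly one of $\xi_i^0,\xi_i^1$. That jump is free on its side. Indeed, any partner gives either the same outward step or a step equal to $0$.

The sum of the selected steps of axis $j$ is $\operatorname{sign}(Y^j)\sum_{l\le|Y^j|}\chi_l'$. It vanishes when $Y^j=0$, so the rounded path ends at $y$. Its distance from $\tau Y^j$ has $L^2$ norm at most $24$, so $\E|e_r|^2\le26^2d$ for all $r$. Arguing as in Lemmas \ref{interpolation} and \ref{laplace}, we get
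\begin{equation}\label{latticekey}
\Gamma+(1-\theta)\frac{\alpha^2}2\,\E\int_0^1|D_r|^2dr\le H(\bbQ_1|\bbQ_0)+\frac{1352\,\beta d}\theta.
\end{equation}

Put $\omega=\alpha\sqrt\rho$ and $\varphi(r)=\cosh(\omega r)/\cosh(\omega t)$ for $r\le t$. This function is positive and nondecreasing, with $\varphi(t)=1$ and
\[
\int_0^t\big(\rho\,\varphi^2+\alpha^{-2}\varphi'^2\big)dr=\frac{\rho\tanh(\omega t)}\omega.
\]
For $\alpha=0$ the terms containing $\varphi'$ are omitted, and the right hand side is $\rho t$. Let $r^+$ be the right endpoint of the cell of $r$. Define $c(r,\pm e_j)=s\,c_j\varphi(r^+)$ for $r\le t$, and $c=0$ for $r>t$. Then $c\le s$.

Write $D^j=e_j\cdot D$, and let $0=r_0<r_1<\dots$ be the points of the partition. At these points $D^j$ agrees with $Y^j$. Summation by parts gives
\[
|D_t^j|=\sum_{r_l\le t}\varphi(r_l)\big(|D^j_{r_l}|-|D^j_{r_{l-1}}|\big)+\sum_{r_l\le t}\big(\varphi(r_l)-\varphi(r_{l-1})\big)|D^j_{r_{l-1}}|,
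\]
where $l\ge1$. The increment of $|D^j|$ over a cell is at most the number of outward steps in it. We multiply by $sc_j$, sum over $j$ and use $\sum_jc_j^2\le1$. This yields
\[
sf(X_t^1)-sf(X_t^0)\le\sum_{\text{outward steps}}c+s\int_0^t\varphi'|D_r|\,dr+s\,\sup\varphi'\cdot\mathrm{mesh}\cdot\big(|N^0|+|N^1|\big).
\]
The last term has expectation $o(1)$ as $n\to\infty$. By Lemma \ref{coupling}, the first one has expectation at most $\Gamma+\E_{\bbQ_0}\sum_N\psi_\theta(c)$. We apply Young's inequality to the second one, use \eqref{latticekey}, and let $n\to\infty$. Estimating $\psi_\theta(c)$ and $1/\theta$ as in the proof of Theorem \ref{main}, we obtain
\[
\log\E^{xy}\exp\big(s[f(X_t)-\E^{xy}f(X_t)]\big)\le K+\Big[\frac{\rho\tanh(\omega t)}{(1-\eps)\,\omega}+K\Big](e^s-1-s).
\]

The time reversal of $\BRG$ is a bridge of the same kind, with rates $\lambda_{1-r}(-v)$ and the same $\rho$. So $t$ can be replaced by $1-t$ on the right hand side. Since $\gamma_\omega(t)=\omega\coth(\omega t)+\omega\coth(\omega(1-t))$, we have
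\[
\frac{\tanh(\omega\min(t,1-t))}{\omega}\le\frac2{\gamma_\omega(t)}.
\]
Markov's inequality with $s=\log(1+R/w)$ concludes the proof. \qed

\appendix
\section{ }

We first recall the Gaussian inequality used in Lemma \ref{interpolation}. Then we prove the two elementary facts used in Lemmas \ref{coupling} and \ref{balance}.

\begin{lemma}\label{gauss}
Let $\mathbf B$ be the law of the standard Brownian bridge, and let $\nu_0,\nu_1$ have finite entropy with respect to it. There is a coupling $(B^0,B^1)$, depending measurably on $(\nu_0,\nu_1)$, such that for $\tau\in(0,1)$
\begin{multline*}
H\big((1-\tau)B^0+\tau B^1\,\big|\,\mathbf B\big)\le(1-\tau)H(\nu_0|\mathbf B)+\tau H(\nu_1|\mathbf B)\\
-\frac{\tau(1-\tau)}2\,\E\int_0^1\Big|\frac d{dr}(B^1-B^0)\Big|^2dr.
\end{multline*}
\end{lemma}

\begin{proof}
In an orthonormal basis of the Cameron--Martin space, $\mathbf B$ is a countable product of standard Gaussian laws on $\R$. For one factor, the inequality holds for the monotone coupling with the cost $|z^1-z^0|^2$. This is McCann's displacement convexity of entropy \cite{McC}, together with the uniform convexity of $z^2/2$. Couple the coordinates one after the other, using the monotone coupling of their conditional laws. The chain rule and the convexity of entropy, used as in Lemma \ref{coupling}, give the inequality for the first $n$ coordinates. Each entropy, and the cost, increases to its limit as $n\to\infty$.
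\end{proof}

\begin{lemma}\label{scalar}
Let $p$ be a random variable in $[0,1]$ with mean $\tau>0$. For $g_0,g_1\ge0$ put
\[
T=\frac1\tau\Big[(1-\tau)\Lambda(g_0)+\tau\Lambda(g_1)-\E\Lambda\big(g_0+p\,(g_1-g_0)\big)\Big].
\]
Then $T\ge0$. If $\E p^2\le\theta\tau$ and $0\le c<\log(1/\theta)$, then $T\ge c|g_1-g_0|-g_0\,\psi_\theta(c)$.
\end{lemma}

\begin{proof}
The first claim is the convexity of $\Lambda$. The function $T$ is continuous and homogeneous of degree one in $(g_0,g_1)$, so we may take $g_0=1$ and $g_1=z>0$. Let $\E^*$ be the expectation weighted by $p/\tau$, so that $\E^*p\le\theta$. Then $T(1)=0$ and
\[
T'(z)=\log z-\E^*\log\big(1+p(z-1)\big).
\]

For $z\le1$ we use $\log(1+p(z-1))\ge p\log z$. It gives $T'(z)\le(1-\theta)(z-1)$, and so $T(z)\ge(1-\theta)(1-z)^2/2$. Hence
\[
c(1-z)-T(z)\le\frac{c^2}{2(1-\theta)}\le\psi_\theta(c).
\]

For $z\ge1$, Jensen's inequality gives $T'(z)\ge\log\frac z{1+\theta(z-1)}$. This lower bound is increasing, vanishes at $z=1$, and takes the value $u$ when $z-1=\frac{e^u-1}{1-\theta e^u}$. By Young's inequality for inverse functions,
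\[
c(z-1)\le T(z)+\int_0^c\frac{e^u-1}{1-\theta e^u}\,du\le T(z)+\psi_\theta(c).\qedhere
\]
\end{proof}

\begin{lemma}\label{three}
Let $q_j^\pm\in[0,\frac13]$ satisfy $q_j^++q_j^-\ge\frac13$ for $j=1,2,3$. There are random variables $\zeta_j\in\{-1,0,1\}$ such that $\zeta_j=\pm1$ with probability $q_j^\pm$, and $\zeta_1+\zeta_2+\zeta_3\in\{-1,1\}$.
\end{lemma}

\begin{proof}
Put $q_j=q_j^++q_j^-\in[\frac13,\frac23]$ and $q=(q_1+q_2+q_3-1)/2$. Then $0\le q\le q_j$ for each $j$. So the intervals
\[
I_j=\big[\,q-\min(q,q_j^-),\ \min(q,q_j^+)\,\big]
\]
are not empty. Since $\sum_jq_j^\mp\le1$, we have $\sum_jq_j^\pm\ge2q$, and hence $\sum_j\min(q,q_j^\pm)\ge q$. So the right endpoints add up to at least $q$, and the left endpoints to at most $2q$. Choose $t_j\in I_j$ with $q\le t_1+t_2+t_3\le2q$.

If $q>0$, the vector $(t_j/q)_j$ lies in $\{z\in[0,1]^3:1\le z_1+z_2+z_3\le2\}$. This set is the convex hull of the six non constant vectors of $\{0,1\}^3$. So there is a law on non constant triples of signs under which the $j$-th sign is $+1$ with probability $t_j/q$.

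With probability $q$, draw $(\zeta_1,\zeta_2,\zeta_3)$ from this law. For each $j$, with probability $q_j^+-t_j$ put $\zeta_j=1$, and with probability $q_j^--(q-t_j)$ put $\zeta_j=-1$, the two other variables being $0$. These probabilities are nonnegative, and their sum is $q+\sum_j(q_j-q)=1$.
\end{proof}

\end{document}
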